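\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathrsfs}
\usepackage[textheight=20cm,textwidth=6.0in,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathscr A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Free abelian subgroups of generalized cactus groups]
{Free abelian subgroups of generalized cactus groups associated with arbitrary Coxeter systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

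\begin{abstract}
We compute the maximal rank of a free abelian subgroup of the generalized cactus group $C_W$ for every finitely generated Coxeter group $W$. This removes the hypothesis that $W$ is finite from a theorem of Kim and Kim. The answer involves centralizers of finite parabolic subgroups, and it can be found by a finite search in the Coxeter diagram. It also equals the maximal dimension of a quasiflat. As an application, we determine exactly when $C_W$ is hyperbolic. We also prove that $C_W$ is always virtually compact special.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $n\ge2$, the \emph{cactus group} $J_n$ has one involutive generator $s_{p,q}$ for each interval $[p,q]$ with $1\le p<q\le n$. Generators of disjoint intervals commute, and conjugation by $s_{p,q}$ reflects the subintervals of $[p,q]$. These groups act on tensor products in coboundary categories, and they are virtually the fundamental groups of the real moduli spaces $\overline M_{0,n+1}(\mathbb R)$~\cite{HK}.

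Genevois~\cite{G1} studied $J_n$ through its median Cayley graph and conjectured a value for the maximal rank of its free abelian subgroups. Kim and Kim~\cite{KK} showed that the correct value is $\lfloor (n-1)/2\rfloor$. Their theorem concerns the following larger class of groups.

\begin{definition}[Generalized cactus groups]\label{def:cactus}
Let $(W,S)$ be a Coxeter system. A subset $I\subseteq S$ is \emph{spherical} if $W_I=\langle I\rangle$ is finite, and then $\omega_I$ denotes the longest element of $W_I$. Connectedness and components always refer to the Coxeter diagram. We call $I$ and $K$ \emph{orthogonal}, written $I\perp K$, if they are disjoint and no edge joins them. Let $\cI$ be the set of nonempty connected spherical subsets. The \emph{generalized cactus group} $C_W$ has generators $\sigma_I$ for $I\in\cI$ and relations
\begin{enumerate}[\rm (i)]
\item $\sigma_I^2=1$;
\item $\sigma_I\sigma_K=\sigma_K\sigma_I$ if $I\perp K$;
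\item $\sigma_I\sigma_K=\sigma_K\sigma_{\omega_KI\omega_K}$ if $I\subsetneq K$.
\end{enumerate}
We write $g:C_W\to W$ for the homomorphism $\sigma_I\mapsto\omega_I$.
\end{definition}

Throughout, $S$ is finite. The groups $C_W$ are the minimal blow-up groups of Davis, Januszkiewicz, and Scott~\cite{DJS}. They include $J_n$ in type $A_{n-1}$, the affine cactus group $AJ_n$ of~\cite{IKLPR} in type $\widetilde A_{n-1}$, and all right-angled Coxeter groups. Each acts geometrically on a CAT(0) cube complex $\cA_W$; see~\cite{DJS,G2}. For a spherical set $J$ with components $J_1,\dots,J_q$, put
\[
\beta(J)=\sum_{i=1}^q\left\lfloor\frac{|J_i|}{2}\right\rfloor ,\qquad \beta(\emptyset)=0.
\]
Kim and Kim~\cite[Theorem~1.2]{KK} proved that the maximal rank of a free abelian subgroup of $C_W$ is $\beta(S)$ when $W$ is finite. For infinite $W$, the finite subgroups of $C_W$ are classified in~\cite{Kim}, biautomaticity is known for all blow-up groups~\cite{KP}, and Hama~\cite{Hama} proved that $AJ_3$ is hyperbolic. To our knowledge, the maximal rank has not been determined in this generality.

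For a nonempty connected subset $T\subseteq S$, define
\[
\rho(T)=
\begin{cases}
\lfloor |T|/2\rfloor & \text{if $T$ is spherical},\\[2pt]
1+\max\{\beta(J)\mid J\subseteq T\text{ spherical},\ Z_{W_T}(W_J)\text{ infinite}\} & \text{otherwise},
\end{cases}
\]
where $Z_{W_T}$ denotes the centralizer in $W_T$ and $J=\emptyset$ is allowed. Set
\begin{equation}\label{eq:r}
r(S)=\max_{T\subseteq S}\ \sum_{T'\text{ component of }T}\rho(T').
\end{equation}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $(W,S)$ be any Coxeter system with $S$ finite, and let $m\ge0$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $C_W$ contains a free abelian subgroup of rank $m$.
\item Euclidean space $\mathbb E^m$ embeds isometrically in $\cA_W$.
\item $\Z^m$ embeds quasi-isometrically in $C_W$.
\item $m\le r(S)$.
\end{enumerate}
\end{theorem}

This is the counterpart for $C_W$ of the theorems of Krammer~\cite[\S6.8]{Kr} and Caprace--Haglund~\cite{CH} on abelian subgroups and flats of $W$ itself.

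The centralizers can be eliminated from the formula. A \emph{circuit in $T$} is a cyclic sequence $(J_i,K_i)_{i\in\Z/p}$ of spherical sets $J_i\subsetneq K_i\subseteq T$ such that, for all $i$,
\begin{equation}\label{eq:circuit}
J_{i+1}=\omega_{K_i}J_i\omega_{K_i},\qquad
K_i\cup\{s\}\text{ is not spherical for any }s\in K_{i+1}\setminus J_{i+1}.
\end{equation}
Circuits are the closed walks in a finite directed graph which is read off the diagram. For connected $T$, let $\rho_0(T)=\lfloor|T|/2\rfloor$ if $T$ is spherical. Otherwise, let $\rho_0(T)$ be the maximum of $1+\beta(J_0)$ over all circuits in $T$, or $0$ if there are none. Define $r_0(S)$ by~\eqref{eq:r} with $\rho_0$ in place of $\rho$.

\begin{theorem}\label{thm:circuit}
We have $r(S)=r_0(S)$.
\end{theorem}

\begin{corollary}\label{cor:bound}
Suppose that the components of $S$ have $n_1,\dots,n_k$ vertices. Then $r(S)\le\sum_i\lfloor n_i/2\rfloor$. Equality holds if every component is of finite, affine, or compact hyperbolic (Lann\'er) type. In particular, the maximal rank of a free abelian subgroup of $AJ_n$ is $\lfloor n/2\rfloor$.
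\end{corollary}

The upper bound in~\cite{KK} comes from the largest join of $0$-spheres that is a full subcomplex of a vertex link. For infinite $W$, this local bound is no longer sharp (Example~\ref{ex:square}), so we have to follow a flat away from a single vertex. The lower bound in~\cite{KK} is proved type by type, partly by computer. Our construction is uniform and uses no classification.

Genevois~\cite[Section~9]{G2} raises the problem of deciding when the Cayley graph of a quandle product is hyperbolic. Theorem~\ref{thm:main} solves this for generalized cactus groups, by a criterion in the spirit of Moussong's~\cite{Mou}.

\begin{theorem}\label{thm:hyp}
The group $C_W$ is hyperbolic if and only if it contains no $\Z^2$. This happens if and only if all of the following hold.
\begin{enumerate}[\rm (i)]
\item No two edges of the Coxeter diagram are orthogonal.
\item No connected spherical subset has four elements.
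\item The centralizer of $\langle s,t\rangle$ in $W$ is finite whenever $3\le m(s,t)<\infty$.
\end{enumerate}
\end{theorem}

Finally, extending work of Mostovoy~\cite{Mos}, Yu~\cite{Yu} embedded $\ker g$ in a right-angled Coxeter group. When $W$ is infinite, that group is infinitely generated and $\ker g$ has infinite index. For this reason, the compact special complex of~\cite[Section~5]{KK} is available only for finite $W$. Passing to a congruence subgroup removes the restriction.

\begin{theorem}\label{thm:special}
Some finite-index subgroup of $C_W$ is the fundamental group of a compact special cube complex and embeds in a finitely generated right-angled Coxeter group. In particular, $C_W$ embeds in $\mathrm{GL}_N(\Z)$ for some $N$.
\end{theorem}

Section~\ref{sec:prelim} contains the background and the basic lemmas. Section~\ref{sec:upper} bounds the dimension of flats by $r_0(S)$. Section~\ref{sec:lower} constructs free abelian subgroups of rank $r(S)$ and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:circuit}. Section~\ref{sec:app} treats hyperbolicity, specialness, and quasi-isometry to right-angled Artin groups (RAAGs).

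\section{Preliminaries}\label{sec:prelim}

\subsection{Coxeter groups}

Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and symmetric form $B(\alpha_s,\alpha_t)=-2\cos(\pi/m(s,t))$. The group $W$ acts on $V$ by $sv=v-B(\alpha_s,v)\alpha_s$ and preserves $B$. Let $\Phi^+$ be the set of positive roots, and let $V_T$ be the span of the $\alpha_s$ with $s\in T$. We use the following standard facts~\cite[Chapters~5 and~6]{Hum}.
\begin{itemize}
\item $T$ is spherical if and only if $B$ is positive definite on $V_T$, and if and only if $\Phi^+\cap V_T$ is finite.
\item An element $w$ makes exactly $\ell(w)$ positive roots negative, and $\ell(ws)<\ell(w)$ if and only if $w\alpha_s<0$.
\item $W_T$ preserves $V_T$ and acts trivially on $V/V_T$. Hence it permutes $\Phi^+\setminus V_T$.
\item If $T$ is spherical, conjugation by the involution $\omega_T$ permutes $T$, and $\omega_T\alpha_s=-\alpha_{\omega_Ts\omega_T}$ for $s\in T$.
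\end{itemize}
Two subsets of $S$ are \emph{compatible} if they are nested or orthogonal. We use the same word for subspaces of $V$, with orthogonality taken with respect to $B$. Thus $I$ and $K$ are compatible exactly when $V_I$ and $V_K$ are.

If $J\subseteq K$ are spherical, then each component $K'$ of $K$ satisfies $\beta(J\cap K')\le\lfloor|J\cap K'|/2\rfloor$. Therefore
\begin{equation}\label{eq:beta}
\beta(J)\le\beta(K),\text{ strictly if some component of $K$ has two elements outside $J$.}
\end{equation}
In particular, $r_0(K)=r(K)=\beta(K)$ for spherical $K$.

\subsection{Conjugates of a spherical subset}

The moves described here go back to Deodhar~\cite{De} and Brink--Howlett~\cite{BrH}. We prove what we need.

Fix a spherical set $J$, and let $\cN_J=\{w\in W\mid w^{-1}Jw\subseteq S\}$. Two elements of $\cN_J$ inducing the same map $J\to S$ differ by an element of $Z_W(W_J)$. Hence $\cN_J$ is infinite if and only if $Z_W(W_J)$ is infinite. For $w\in\cN_J$ and $A\subseteq J$, write $A^w=w^{-1}Aw$. Then $wV_{A^w}=V_A$, and the diagrams of $J$ and $J^w$ are isomorphic. Put
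\[
D(w)=\{s\in S\setminus J^w\mid w\alpha_s<0\},\qquad
N(w)=\#\{\gamma\in\Phi^+\setminus V_{J^w}\mid w\gamma<0\}.
\]

A spherical set $I$ is \emph{adapted} to $J$ if $I\not\subseteq J$ and each component of $J$ is contained in $I$ or orthogonal to $I$. In that case $I\cup J$ is spherical, $J'=\omega_IJ\omega_I$ is a subset of $S$, and $I$ is adapted to $J'$.

\begin{lemma}\label{lem:descent}
Let $w\in\cN_J$.
\begin{enumerate}[\rm (a)]
\item The set $J^w\cup D(w)$ is spherical.
\item If $D(w)=\emptyset$, then $w\in W_J$.
\item Let $I$ be adapted to $J^w$, and let $w'=w\omega_I\in\cN_J$. If $I\cap D(w)=\emptyset$, then $N(w')>N(w)$ and $I\setminus J^{w'}\subseteq D(w')$. If $I\setminus J^w\subseteq D(w)$, then $N(w')<N(w)$ and $I\cap D(w')=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $E\subseteq S\setminus J^w$ and that the roots $w\alpha_s$ with $s\in E$ all have the same sign. Then
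\begin{equation}\label{eq:sign}
w\gamma\text{ has this sign for every positive root }\gamma\in V_{J^w\cup E}\setminus V_{J^w}.
\end{equation}
Indeed, modulo $V_J$, the root $w\gamma$ is a nontrivial nonnegative combination of these $w\alpha_s$. The sign of a root outside $V_J$ is the sign of its coordinates outside $J$, so~\eqref{eq:sign} follows.

(a) Take $E=D(w)$. By~\eqref{eq:sign}, at most $\ell(w)$ positive roots lie in $V_{J^w\cup E}\setminus V_{J^w}$. Hence $V_{J^w\cup E}$ contains only finitely many roots.

(b) By~\eqref{eq:sign}, $w$ keeps every root of $\Phi^+\setminus V_{J^w}$ positive. So does the shortest element $u$ of $wW_{J^w}$, since $W_{J^w}$ permutes these roots. Also $u\alpha_s>0$ for $s\in J^w$. Thus $u=1$, and $w\in wW_{J^w}w^{-1}=W_J$.

(c) The element $\omega_I$ gives bijections
\begin{align*}
\Phi^+\setminus(V_I\cup V_{J^{w'}})&\longrightarrow\Phi^+\setminus(V_I\cup V_{J^w}),\\
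(\Phi^+\cap V_I)\setminus V_{J^{w'}}&\longrightarrow-\bigl((\Phi^+\cap V_I)\setminus V_{J^w}\bigr).
\end{align*}
The set $(\Phi^+\cap V_I)\setminus V_{J^w}$ is nonempty. By~\eqref{eq:sign}, $w$ keeps all of it positive in the first case and makes all of it negative in the second. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:circuit}
If $(J_i,K_i)$ is a circuit in $T$, then $Z_{W_T}(W_{J_0})$ is infinite. Consequently, $r_0(S)\le r(S)$.
\end{lemma}

\begin{proof}
We may assume that $T=S$. Let $J=J_0$ and $w_i=\omega_{K_0}\cdots\omega_{K_{i-1}}$ for $i\ge0$, so that $J^{w_i}=J_i$. We show by induction that $K_i\cap D(w_i)=\emptyset$; this is clear for $i=0$. If it holds for $i$, then Lemma~\ref{lem:descent}(c) gives $N(w_{i+1})>N(w_i)$ and $K_i\subseteq J_{i+1}\cup D(w_{i+1})$. The latter set is spherical by Lemma~\ref{lem:descent}(a). By~\eqref{eq:circuit}, it contains no element of $K_{i+1}\setminus J_{i+1}$, which completes the induction. Hence $N$ is unbounded on $\cN_J$, and $\cN_J$ is infinite.
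\end{proof}

\subsection{Cube complexes and flats}

A cubical map is a \emph{local isometry} if it embeds each vertex link as a full subcomplex. A local isometry between CAT(0) cube complexes is an embedding with convex image~\cite[Proposition~II.4.14]{BH}. Two hyperplanes are \emph{tangent} if they are dual to distinct edges that share a vertex and do not span a square.

The next lemma adapts the argument of Wise and Woodhouse~\cite{WW} to flats that need not be periodic.

\begin{lemma}\label{lem:flat}
Let $X$ be a finite-dimensional, locally finite CAT(0) cube complex containing an isometric copy $F$ of $\mathbb E^m$. Then $X$ has infinite convex subcomplexes $Z_1,\dots,Z_m$, with a common vertex, such that:
\begin{enumerate}[\rm (i)]
\item for $i\ne j$, every hyperplane of $Z_i$ crosses every hyperplane of $Z_j$;
\item any two hyperplanes of $Z_i$ are joined by a sequence of hyperplanes of $Z_i$ in which consecutive terms are tangent.
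\end{enumerate}
\end{lemma}

\begin{proof}
A hyperplane $H$ is convex and has a neighborhood isometric to $H\times(-\frac12,\frac12)$. So a line meeting $H$ twice lies in $H$, and $F\cap H$ is an affine subspace of $F$. Let $\cH$ be the set of hyperplanes having points of $F$ on both sides. For $H\in\cH$, the trace $F\cap H$ has codimension one in $F$. For $H\notin\cH$, choose a side $H^+$ with $F\subseteq H\cup H^+$.

Call $x\in F$ \emph{generic} if it lies on no member of $\cH$. The smallest cube containing such an $x$ has a unique vertex $v(x)$ that lies on the same side as $x$ of each $H\in\cH$ and lies in $H^+$ for each $H\notin\cH$. The vertices lying in every $H^+$ therefore span a nonempty convex subcomplex $Z$, whose set of hyperplanes is $\cH$.

Partition $\cH$ into classes according to the direction of the trace. Members of different classes cross in $Z$, as the vertices $v(x)$ meet all four quadrants. Hence there are at most $\dim X$ classes. Suppose that fewer than $m$ of them are infinite. Then some line through a generic point is parallel to all traces from the infinite classes, and so it meets only finitely many members of $\cH$. The map $v$ takes finitely many values on the generic points of this line. This contradicts $d(x,v(x))\le\sqrt{\dim X}$.

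Now join two members of $\cH$ when they are disjoint. This graph has at most $\dim X$ components, each contained in one class, so at least $m$ components are infinite. A partition of the hyperplanes into mutually crossing families determines a product decomposition~\cite[Lemma~2.5]{CS}. Thus $Z$ has one factor for each component. Let $Z_1,\dots,Z_m$ be infinite factors through a fixed vertex. Then (i) holds. Two disjoint hyperplanes of $Z_i$ are either tangent or separated by a third one. Induction on the number of separating hyperplanes gives (ii).
\end{proof}

\subsection{Generalized cactus groups}\label{sub:cactus}

Let $\cC_W$ be the Cayley graph of $C_W$ for the generators $\sigma_I$, and let $\cA_W$ be its cube-completion. The edge $(h,h\sigma_I)$ has \emph{type} $I$.

\begin{theorem}[{\cite[Theorem~4.12, Lemmas~4.13 and~4.15]{G2}; see \cite[Section~2.3]{KK}}]\label{thm:median}
The complex $\cA_W$ is CAT(0). Two distinct edges at a vertex span a square if and only if their types are compatible. Every square is a translate of one given by relation {\rm(ii)} or {\rm(iii)} of Definition~\ref{def:cactus}.
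\end{theorem}

It follows that $\cA_{W_T}\to\cA_W$ is a local isometry for each $T\subseteq S$. So $C_{W_T}$ embeds in $C_W$ as a convex subgroup, denoted by $C_T$. By its presentation, $C_T$ is the direct product of the groups $C_{T'}$ over the components $T'$ of $T$.

Define the \emph{label} of an edge by $\lambda(h,h\sigma_I)=g(h)V_I$. This is a linear version of the labels used in~\cite{G1} and~\cite[Section~5.1]{KK}. The form $B$ is positive definite on every label.

\begin{lemma}\label{lem:label}
Edges dual to the same hyperplane have the same label. Distinct edges at a vertex have distinct labels, and they span a square if and only if their labels are compatible. In particular, crossing hyperplanes have compatible labels and tangent hyperplanes do not.
\end{lemma}

\begin{proof}
The label does not depend on the orientation, since $\omega_IV_I=V_I$. If $I\perp K$, then $\omega_IV_K=V_K$ and $\omega_KV_I=V_I$. If $I\subsetneq K$, then $\omega_IV_K=V_K$ and $\omega_KV_{\omega_KI\omega_K}=V_I$. So opposite edges of a square have equal labels. The rest follows from Theorem~\ref{thm:median}, because $g(h)$ preserves $B$.
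\end{proof}

Both bounds use the following graph. Let $J$ be spherical. When $g(h)\in\cN_J$, we write $A^h$, $D(h)$, and $N(h)$ for $A^{g(h)}$, $D(g(h))$, and $N(g(h))$. Let $Y_J$ be the smallest subgraph of $\cC_W$ that contains $1$ and, together with a vertex $h$, contains the edges at $h$ whose types are adapted to $J^h$. By induction along paths, $g(h)\in\cN_J$ for all $h\in Y_J$, so this makes sense. The edges of $Y_J$ at $h$ are exactly those whose types are adapted to $J^h$. The same induction, using relations (ii) and (iii), gives $h^{-1}\sigma_Ah=\sigma_{A^h}$ for $h\in Y_J$ and nonempty connected $A\subseteq J$. Hence:
\begin{equation}\label{eq:central}
\text{if $h\in Y_J$ and $J^h=J$, then a positive power of $h$ centralizes $C_J$.}
\end{equation}

\section{Bounding the dimension of flats}\label{sec:upper}

In this section we prove the following theorem.

\begin{theorem}\label{thm:upper}
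If $\mathbb E^m$ embeds isometrically in $\cA_W$, then $m\le r_0(S)$.
\end{theorem}

We will see that each factor from Lemma~\ref{lem:flat} lies in a graph $Y_J$. The main step is to understand when such a graph can be infinite.

\begin{proposition}\label{prop:key}
Suppose that $S$ is connected, $J\subseteq S$ is spherical, and $Y_J$ is infinite. Then $r_0(S)\ge1+\beta(J)$.
\end{proposition}

\begin{proof}
We are done if some spherical $K$ has $\beta(K)>\beta(J)$, so assume that none does. By~\eqref{eq:beta}, the following then holds for all $h\in Y_J$:
\begin{equation}\label{eq:thin}
\text{each component of a spherical set $K\supseteq J^h$ has at most one element outside $J^h$.}
\end{equation}
We construct a circuit through some $J^h$, which proves the proposition.

\medskip
\noindent\textbf{Step 1.} \emph{Orienting $Y_J$.} By~\eqref{eq:thin}, the edges of $Y_J$ at $h$ correspond to the elements $s\notin J^h$ for which $J^h\cup\{s\}$ is spherical. The type $I$ of the edge is the component of $J^h\cup\{s\}$ containing $s$. By Lemma~\ref{lem:descent}(c), $N(h\sigma_I)<N(h)$ if $s\in D(h)$, and $N(h\sigma_I)>N(h)$ otherwise. Orient each edge towards the smaller value of $N$. By Lemma~\ref{lem:descent}(a), the edges leaving $h$ correspond to the elements of $D(h)$.

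Consider two edges leaving $h$, with types $I,I'$ and corresponding elements $s,s'$. The set $J^h\cup\{s,s'\}$ is spherical by Lemma~\ref{lem:descent}(a). By~\eqref{eq:thin}, $s$ and $s'$ lie in different components of it, and these components are $I$ and $I'$. So $I\perp I'$. Hence $I'$ is adapted to $J^{h\sigma_I}$, we have $I'\setminus J^{h\sigma_I}=\{s'\}$, and $g(h\sigma_I)\alpha_{s'}=g(h)\alpha_{s'}<0$. Thus an edge of type $I'$ leaves $h\sigma_I$. Symmetrically, an edge of type $I$ leaves $h\sigma_{I'}$, and both edges end at $h\sigma_I\sigma_{I'}$.

Newman's lemma~\cite{New} says that a connected directed graph has a unique sink if it has no infinite directed path and any two edges leaving a vertex extend to directed paths with a common end. Since $N\ge0$, it applies to $Y_J$. Therefore $1$ is the only vertex $h$ with $D(h)=\emptyset$.

\medskip
\noindent\textbf{Step 2.} \emph{Descending one cube at a time.} We imitate the normal cube paths of~\cite{NR}. For $h\ne1$ in $Y_J$, let $K(h)=J^h\cup D(h)$. Let $I_1,\dots,I_q$ be the components of $K(h)$ meeting $D(h)$, and put $h'=h\sigma_{I_1}\cdots\sigma_{I_q}$. By Step~1, a directed path of length $q$ leads from $h$ to $h'$, where $1\le q\le|S|$. The remaining components of $K(h)$ are components of $J^h$, so
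\[
J^{h'}=\omega_{K(h)}J^h\omega_{K(h)}.
\]
Lemma~\ref{lem:descent}(c), applied to $I_1\cup\dots\cup I_q$, gives $K(h)\cap D(h')=\emptyset$.

We claim that $K(h)\cup\{t\}$ is not spherical for any $t\in D(h')$. Suppose that it is. We have $t\notin K(h)$, and each $I_k$ contains an element outside $J^{h'}$. So~\eqref{eq:thin}, applied at $h'$, shows that $t$ is orthogonal to every $I_k$. Then $g(h)\alpha_t=g(h')\alpha_t<0$. Since $t\notin J^h$, this gives $t\in D(h)\subseteq K(h)$, a contradiction.

\medskip
\noindent\textbf{Step 3.} \emph{Closing up.} Start from $h_0\in Y_J$ and set $h_{i+1}=h_i'$ as long as $h_i\ne1$. By Step~1 we reach $1$, after at least $d(1,h_0)/|S|$ steps. By Step~2, consecutive pairs $(J^{h_i},K(h_i))$ satisfy~\eqref{eq:circuit}. Since $Y_J$ is infinite and $\cC_W$ is locally finite, we can make this sequence longer than the number of pairs of subsets of $S$. Then some pair repeats, and we obtain a circuit.
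\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $Z_1,\dots,Z_m$ from Lemma~\ref{lem:flat}, translated so that they contain $1$. Let $\cL_i$ be the set of labels of the hyperplanes of $Z_i$, and let $T_i\subseteq S$ be the union of the types of its edges. By Lemma~\ref{lem:label}, every member of $\cL_i$ is compatible with every member of $\cL_j$ when $i\neq j$. Moreover, $\cL_i$ is connected under the relation of incompatibility, and each of its members is incompatible with another member.

\medskip
\noindent\textbf{Step 1.} \emph{The span $L$ of $\cL_i$ is $V_{T_i}$, and $T_i$ is connected.} We have $L\subseteq V_{T_i}$ because the vertices of $Z_i$ lie in $C_{T_i}$. Conversely, take a path in $Z_i$ from $1$ with types $I_1,\dots,I_p$, and assume inductively that $V_{I_1},\dots,V_{I_{p-1}}\subseteq L$. Then $w=\omega_{I_1}\cdots\omega_{I_{p-1}}$ satisfies $wv-v\in L$ for all $v\in V$. Since $wV_{I_p}\in\cL_i$, we get $V_{I_p}\subseteq L$. So $L=V_{T_i}$.

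Each member of $\cL_i$ lies in $V_{T'}$ for some component $T'$ of $T_i$. Incompatible labels are not orthogonal, so they determine the same component. Hence $T_i$ is connected.

\medskip
\noindent\textbf{Step 2.} \emph{The sets $T_i$ are distinct and pairwise compatible. If $T_i\subsetneq T_j$, then $T_i$ is spherical, and each $U\in\cL_j$ contains $V_{T_i}$ or is orthogonal to it.}

Let $i\ne j$, and suppose that $U\in\cL_j$ contains some $P\in\cL_i$. Let $P'\in\cL_i$ be incompatible with $P$. Then $P'$ neither contains $U$ nor is orthogonal to $U$, so $P'\subseteq U$. By connectedness and Step~1, $V_{T_i}\subseteq U$. Hence $T_i$ is spherical. Also $U\subsetneq V_{T_j}$, because $U$ is incompatible with some member of $\cL_j$. Thus $T_i\subsetneq T_j$.

If no member of either $\cL_i$ or $\cL_j$ contains a member of the other, then all these pairs are orthogonal, and $T_i\perp T_j$. This proves the first assertion. If $T_i\subsetneq T_j$, then no member of $\cL_i$ contains a member of $\cL_j$, and the second assertion follows from the previous paragraph.

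\medskip
\noindent\textbf{Step 3.} \emph{Each factor lies in a graph $Y_J$.} Fix $j$, and let $J$ be the union of the sets $T_i\subsetneq T_j$. Its components are the maximal such $T_i$, so $J$ is spherical. Form $Y_J$ in the system $(W_{T_j},T_j)$. We claim that it contains every edge of $Z_j$.

Let $h$ be a vertex of both $Z_j$ and $Y_J$, and take an edge of $Z_j$ at $h$, with type $I$ and label $U=g(h)V_I$. Applying $g(h)^{-1}$ to the conclusion of Step~2 shows that each component of $J^h$ is contained in $I$ or orthogonal to $I$. If $I\subseteq J^h$, then $I$ is a component of $J^h$, and so $U=V_{T_i}$ for some $T_i\subsetneq T_j$. By Step~2, $U$ is then compatible with every member of $\cL_j$, which is false. Hence $I$ is adapted to $J^h$, and the claim follows by induction along paths from $1$.

Since $Z_j$ is infinite, Proposition~\ref{prop:key} gives $r_0(T_j)\ge1+\beta(J)$.

\medskip
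\noindent\textbf{Step 4.} \emph{Counting.} Let $m_j$ be the number of $i$ with $T_i\subseteq T_j$. We prove that $m_j\le r_0(T_j)$ by induction on $|T_j|$. With $J$ as in Step~3, and summing over the components $T_i$ of $J$, we have
\[
m_j=1+\sum m_i\le1+\sum r_0(T_i)=1+\beta(J)\le r_0(T_j).
\]
The maximal sets $T_j$ are pairwise orthogonal. Summing over them, we obtain $m=\sum m_j\le\sum r_0(T_j)\le r_0(S)$.
\end{proof}

\section{Constructing free abelian subgroups}\label{sec:lower}

We give two ways to extend $C_J$ to a subgroup $C_J\times\Z$. The first adds two vertices to $J$.

\begin{proposition}\label{prop:two}
Let $T\subseteq S$ be connected, and assume that all its proper subsets are spherical. If $J\subset T$ and $|T\setminus J|=2$, then $C_T$ contains $C_J\times\Z$. Consequently, $C_T$ contains $\Z^{\lfloor|T|/2\rfloor}$.
\end{proposition}

\begin{proof}
For distinct $s,t\in T$, let $I(s,t)$ be the component of $T\setminus\{t\}$ containing $s$. Put $\bar s=\omega_{I(s,t)}\,s\,\omega_{I(s,t)}$, so that $I(\bar s,t)=I(s,t)$. The set $I(s,t)$ is adapted to $T\setminus\{s,t\}$, and its longest element conjugates $T\setminus\{s,t\}$ to $T\setminus\{\bar s,t\}$. The map $\phi(s,t)=(t,\bar s)$ is a composition of two involutions, so it permutes the ordered pairs.

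The sets $I(s,t)$ and $I(t,s)$ are always incompatible. They are not nested, since each contains exactly one of $s,t$, and not the same one. They are not orthogonal, since on a shortest path in $T$ from $s$ to $t$, the vertex preceding $t$ lies in $I(s,t)$.

Write $T\setminus J=\{s_0,t_0\}$, and let
\[
(s_k,t_k)=\phi^k(s_0,t_0),\qquad I_k=I(s_k,t_k),\qquad h_k=\sigma_{I_0}\cdots\sigma_{I_{k-1}}.
\]
By induction, $h_k\in Y_J$ and $J^{h_k}=T\setminus\{s_k,t_k\}$. The types $I_k=I(\bar s_k,t_k)$ and $I_{k+1}=I(t_k,\bar s_k)$ are incompatible. Hence the ray $h_0,h_1,\dots$ is a local isometry, and therefore a geodesic.

Let $p$ be the period of $(s_0,t_0)$ under $\phi$, and let $h=h_p$. Then $J^h=J$ and $h^n=h_{np}$. If $h^n\in C_J$ for some $n\ge1$, then convexity of $C_J$ gives $\sigma_{I_0}\in C_J$. This is impossible, since $\omega_{I_0}\notin W_J$. So $h$ has infinite order and $\langle h\rangle\cap C_J=1$. Now~\eqref{eq:central} proves the first assertion.

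If $|T|\ge2$, we can choose $J$ connected or empty by twice deleting a leaf of a spanning tree. The second assertion follows by induction on $|T|$.
\end{proof}

The second construction lifts an element of the centralizer. It rests on Deodhar's factorization~\cite{De}, in the following form.

\begin{lemma}\label{lem:lift}
For each $w\in\cN_J$, there is $h\in Y_J$ with $g(h)\in W_Jw$ and $J^h=J^w$. In particular, $Z_W(W_J)$ is finite if $Y_J$ is finite.
\end{lemma}

\begin{proof}
If $h\in Y_J$ and $g(h)\in W_Jw$, then the subsets $J^h$ and $J^w$ of $S$ generate the same subgroup, so they are equal. We find $h$ by induction on $N(w)$. If $D(w)=\emptyset$, take $h=1$, using Lemma~\ref{lem:descent}(b). Otherwise, pick $s\in D(w)$, and let $I$ be the component of $J^w\cup\{s\}$ containing $s$. By Lemma~\ref{lem:descent}, $I$ is spherical and $w'=w\omega_I$ has $N(w')<N(w)$. Take $h'$ corresponding to $w'$. Since $I$ is adapted to $J^{w'}=J^{h'}$, the element $h=h'\sigma_I$ lies in $Y_J$, and $g(h)\in W_Jw$.
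\end{proof}

\begin{proposition}\label{prop:centralizer}
If $J\subseteq T$ is spherical and $Z_{W_T}(W_J)$ is infinite, then $C_T$ contains $C_J\times\Z$.
\end{proposition}

\begin{proof}
We may assume that $T=S$. By Selberg's lemma, $W$ is virtually torsion-free, so $Z_W(W_J)$ contains an element $z$ of infinite order. Lemma~\ref{lem:lift} gives $h\in Y_J$ with $J^h=J$ and $g(h)=xz$ for some $x\in W_J$. Since $x$ has finite order and commutes with $z$, the element $g(h)$ has infinite order. As $g(C_J)=W_J$ is finite, $\langle h\rangle\cap C_J=1$. We conclude by~\eqref{eq:central}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:circuit}]
By Proposition~\ref{prop:two}, $C_J$ contains $\Z^{\beta(J)}$ for every spherical $J$. Together with Proposition~\ref{prop:centralizer}, this shows that $C_T$ contains $\Z^{\rho(T)}$ for every connected $T$. Taking direct products over components, we find $\Z^{r(S)}$ in $C_W$. So (iv) implies (i).

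The flat torus theorem~\cite[Theorem~II.7.1]{BH} shows that (i) implies (ii). By Theorem~\ref{thm:upper} and Lemma~\ref{lem:circuit}, (ii) implies $m\le r_0(S)\le r(S)$. Hence (i), (ii), and (iv) are equivalent, and taking $m=r(S)$ gives $r(S)=r_0(S)$.

Finally, $C_W$ is quasi-isometric to $\cA_W$. In a locally compact, complete CAT(0) space with cocompact isometry group, the largest $m$ for which $\mathbb E^m$ embeds is the same for isometric and for quasi-isometric embeddings~\cite[Theorem~C]{Kl}. So (ii) and (iii) are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
A circuit in $T$ gives $|T|\ge|K_0|+1\ge|J_0|+2$. Hence $\rho_0(T)\le\lfloor|T|/2\rfloor$ for all connected $T$, and Theorem~\ref{thm:circuit} gives the inequality. In the listed types, every proper subset of a component is spherical, so Proposition~\ref{prop:two} gives equality.
\end{proof}

\section{Applications}\label{sec:app}

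\subsection{Hyperbolicity}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
A proper cocompact CAT(0) space is hyperbolic exactly when it contains no flat plane~\cite[Theorem~III.H.1.5]{BH}. By Theorem~\ref{thm:main}, both hyperbolicity and the absence of $\Z^2$ are therefore equivalent to $r(S)\le1$.

Every edge $T$ of the diagram has $\rho(T)=1$. So $r(S)\ge2$ if (i) or (ii) fails. If (iii) fails, Proposition~\ref{prop:centralizer} gives a subgroup $\Z^2$.

Conversely, suppose that $r(S)\ge2$. If two orthogonal connected sets both have $\rho\ge1$, then each contains an edge, and (i) fails. Otherwise, some connected $T$ has $\rho(T)\ge2$. If $T$ is spherical, then $|T|\ge4$ and (ii) fails. If not, some spherical $J$ with $\beta(J)\ge1$ has $Z_W(W_J)$ infinite, and any edge of $J$ violates (iii).
\end{proof}

\begin{example}\label{ex:square}
Let $S=\{a,b,c,d\}$, with
\[
m(a,b)=m(b,c)=m(c,d)=3,\qquad m(a,c)=m(b,d)=2,\qquad m(a,d)=p.
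\]
For every $p$, the sets $\{b\}$, $\{a,b,c\}$, $\{c\}$, $\{b,c,d\}$ span an induced square in each vertex link of $\cA_W$. If $p\le5$, all proper subsets are spherical, and $r(S)=2$.

If $6\le p\le\infty$, the only spherical triples are $\{a,b,c\}$ and $\{b,c,d\}$. Then $Y_{\{b,c\}}$ has just the vertices $1$, $\sigma_{\{a,b,c\}}$, and $\sigma_{\{b,c,d\}}$. The sets $\{a,b\}$ and $\{c,d\}$ are conjugate to $\{b,c\}$, and $Y_{\{a,d\}}$ is a point when $p<\infty$. By Lemma~\ref{lem:lift} and Theorem~\ref{thm:hyp}, $C_W$ is hyperbolic, in spite of the square in the link.
\end{example}

\begin{example}
Long circuits are needed. Let $S=\Z/n$ with $n\ge9$. Put $m(i,i+1)=3$ and $m(i,i+2)=2$, and let all other labels be $\infty$. The pairs $(\{i,i+1\},\{i,i+1,i+2\})$ form a circuit, so $C_W$ contains $\Z^2$. On the other hand, conditions (i) and (ii) of Theorem~\ref{thm:hyp} hold, and in any proper subsystem each $Y_{\{i,i+1\}}$ is a finite path. Hence $C_T$ is hyperbolic for every $T\subsetneq S$.
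\end{example}

\subsection{Virtual specialness}

We follow the labeling argument of~\cite{G1,KK}, after reducing the labels modulo $3$.

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Let $R$ be the ring generated by the algebraic integers $B(\alpha_s,\alpha_t)$. The group $W$ preserves $R^S\subset V$, so it acts on the finite module $\overline V=(R/3R)^S$ and preserves the reduction of $B$. Let $\overline V_I$ be the submodule generated by the $\alpha_s$ with $s\in I$.

All Galois conjugates of $B(\alpha_s,\alpha_t)$ lie in $[-2,2]$. If this number lies in $3R$, then one third of it is an algebraic integer whose norm has absolute value less than $1$, so it is zero. Hence $\overline V_I$ and $\overline V_K$ are orthogonal exactly when $I\perp K$. Also $\overline V_I\subseteq\overline V_K$ exactly when $I\subseteq K$. The proof of Lemma~\ref{lem:label} therefore applies to the labels $\bar\lambda(h,h\sigma_I)=g(h)\overline V_I$, of which there are finitely many.

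Let $\widehat W$ be the right-angled Coxeter group with a generator $\tau_U$ for each such label $U$, where two generators commute when their labels are compatible. Let $\widehat X$ be its Davis cube complex. For a path $e_1,\dots,e_p$ from $1$ to $h$, set
\[
\psi(h)=\tau_{\bar\lambda(e_1)}\cdots\tau_{\bar\lambda(e_p)}.
\]
This is independent of the path, because $\cA_W$ is simply connected and the boundary of each square reads a relation of $\widehat W$. By Lemma~\ref{lem:label} and the flag condition, $\psi$ extends to a local isometry $\cA_W\to\widehat X$. In particular, $\psi$ is injective.

The kernel $\Gamma$ of the action of $C_W$ on $\overline V$ has finite index and preserves labels. Thus $\psi(\gamma h)=\psi(\gamma)\psi(h)$ for $\gamma\in\Gamma$, and $\psi$ embeds $\Gamma$ in $\widehat W$. Let $\Gamma'\le\Gamma$ be the preimage of the finite-index subgroup $[\widehat W,\widehat W]$. The latter acts freely on $\widehat X$, with special quotient. The compact complex $\cA_W/\Gamma'$ maps to this quotient by a local isometry, so it is special~\cite[Section~3]{HW}. Finally, $\widehat W$ has a faithful integral representation, and inducing from $\Gamma$ gives one of $C_W$.
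\end{proof}

\subsection{Quasi-isometry to RAAGs}

By Theorem~\ref{thm:main}, $r(S)$ is a quasi-isometry invariant of $C_W$. This lets us extend~\cite[Theorem~1.3]{KK}, using the same comparison with asymptotic dimension.

\begin{corollary}
Suppose that every component of $S$ is of finite, affine, or Lann\'er type, and that some component has at least three vertices. Then $C_W$ is not quasi-isometric to a RAAG.
\end{corollary}

\begin{proof}
Let the components $S_i$ have $n_i$ vertices. If $S_i$ is not spherical, each vertex link of $\cA_{W_{S_i}}$ is the complex of compatible families of proper connected subsets of $S_i$. This is an $(n_i-2)$-sphere by~\cite[Theorem~2.6]{CD}, so $\cA_{W_{S_i}}$ is an $(n_i-1)$-manifold. If $S_i$ is spherical, then $\cA_{W_{S_i}}$ is the product of such a manifold with an interval~\cite[Sections~5.3 and~5.4]{KK}. Thus $C_W$ is quasi-isometric to a uniformly contractible manifold of dimension $\sum(n_i-1)$. Its asymptotic dimension is at least $\sum(n_i-1)$ by~\cite[1.F$_1$]{Gr}.

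Suppose that $C_W$ is quasi-isometric to a RAAG with clique number $d$. That RAAG contains an undistorted $\Z^d$, and its asymptotic dimension is at most $d$ by~\cite{Wr}. Hence
\[
\sum(n_i-1)\le d\le r(S)=\sum\lfloor n_i/2\rfloor,
\]
which forces $n_i\le2$ for all $i$.
\end{proof}

The groups $W$ and $C_W$ belong to a larger family of blow-up groups~\cite{DJS,KP}. The natural complexes of the other members are not always cubical, and our upper bound does not cover them.

\begin{question}
Is there a formula for the maximal rank of free abelian subgroups of all blow-up groups that specializes both to Krammer's theorem and to Theorem~\ref{thm:main}?
\end{question}

\end{document}
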